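\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\av}{\alpha^{\vee}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Exact quantization of Ruijsenaars-van Diejen operators]
{Eigenfunctions of Ruijsenaars-van Diejen operators and exact quantization conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the joint eigenvalue problem for the elliptic Ruijsenaars-van Diejen operators of type $BC_N$ and their modular partners for all well separated quantum numbers.
The number of variables, the nine couplings and the two positive steps are arbitrary.
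The eigenfunctions are Weyl group sums of Floquet waves, and the eigenvalues are given by an exact quantization condition.
When the ratio of the steps is irrational, the condition is also necessary.
\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the eigenvalue problem for the elliptic difference analogue of the Heun equation and for its version in $N$ variables.

Recall the elliptic form of the Heun equation,
\begin{equation}
\Big(-\frac{d^2}{dx^2}+\sum_{i=0}^3 l_i(l_i+1)\wp(x+\omega_i)\Big)f(x)=Ef(x).
\end{equation}
For integers $l_i$ it has Floquet solutions in closed form, and the eigenvalues are found by imposing a condition on the Floquet multiplier.
Its extension to $N$ variables is the Inozemtsev system.
A difference version with nine couplings was introduced by van Diejen \cite{vD94}, and Komori and Hikami \cite{KH} proved its integrability.
Takemura \cite{Tak} related its degenerations to the $q$-Heun equation and the $q$-Painlev\'e equations, and Noumi, Ruijsenaars and Yamada \cite{NRY} related the operator itself to the elliptic Painlev\'e equation.

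The Ruijsenaars-van Diejen operator has a period $ia_+$ and a step $ia_-$.
Exchanging them gives a second operator, the modular partner, and the basic problem is to find the joint eigenfunctions and eigenvalues.
For $N=1$ and restricted couplings, Ruijsenaars \cite{Rui} proved that an orthonormal basis of joint eigenfunctions exists and found its leading asymptotics.
He also raised the question of more explicit information.
Formulas are known for a lattice of couplings with $N=1$ \cite{Cha07}, and particular eigenfunctions are known under constraints on the couplings \cite{AN}.
A finite truncation was studied in \cite{vDG}, and the system of type $A$ was treated for small nome in \cite{LNS}.
To our knowledge, no exact formula for the eigenvalues with general couplings was known, even for $N=1$.

Gauge theory suggests what such a formula should look like.
Nekrasov and Shatashvili \cite{NS} proposed quantization conditions in terms of a power series.
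For difference operators this series has a dense set of poles in the Planck constant, and the poles are expected to cancel against a modular dual series \cite{HMO,WZH}.
Hatsuda, Sciarappa and Zakany \cite{HSZ} conjectured conditions of this kind for the elliptic system of type $A$ and tested them numerically.
The operator of type $BC_1$ has been associated with the E-string theory \cite{CHKSW}.

We prove exact quantization conditions for the Ruijsenaars-van Diejen system for every $N$, all complex couplings and all $a_\pm>0$.
Put $p=e^{-2\pi a_+}$ and $q=e^{-2\pi a_-}$.
By a recursion for residues we define a series $\Phi^+(z)$ in the variables $q^{k_r-k_{r+1}}$ $(k_{N+1}=0)$, with Floquet exponent $w^+$.
Exchanging $p$ and $q$ gives $\Phi^-$ and $w^-$.
Let $\lambda$ be a partition with $N$ parts such that all the gaps $\lambda_r-\lambda_{r+1}$ exceed a constant.
We show that the equation
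\begin{equation}
k=\lambda+w^+(q^k)+w^-(p^k) \label{eq:intro}
\end{equation}
has a unique solution near $\lambda$, and that
\begin{equation}
\sum_{u\in W}c(uz)\,e^{-2\pi i\ip{k}{uz}}\,\Phi^+(uz)\Phi^-(uz) \label{eq:introF}
\end{equation}
is a joint eigenfunction of all $2N$ operators.
Here $W$ is the Weyl group and $c$ is a product of elliptic gamma functions.
The two series are summed together, and no Diophantine condition is needed.
If $a_-/a_+$ is irrational, there are no other joint eigenfunctions with well separated eigenvalues.
The precise statement is Theorem \ref{thm:main}.
The partitions which are covered have density one, and for $N=1$ only finitely many are left out.
For $N=1$, Eq.(\ref{eq:intro}) begins as
\begin{equation}
k=\lambda-\frac{\Theta(h;p)\,q^{k+1}}{2\pi a_+\theta(q;p)(p;p)_\infty^{10}}
-\frac{\Theta(h;q)\,p^{k+1}}{2\pi a_-\theta(p;q)(q;q)_\infty^{10}}+\cdots, \label{eq:N1}
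\end{equation}
where $\Theta$ is the theta function of the $E_8$ lattice and $h$ is the vector of the eight couplings.

The leading term of Eq.(\ref{eq:introF}) is the elliptic counterpart of van Diejen's asymptotic formula for the Koornwinder polynomials \cite{vD05}; see also the $c$-function expansion in \cite{Sto}.
Our residue conditions are modelled on those of Chalykh for Baker-Akhiezer functions \cite{Cha02,Cha07} and of Rains for difference operators \cite{Rai}.

The plan is as follows.
Section \ref{sec:op} introduces the operators.
In section \ref{sec:formal} we construct the series and state the main theorem.
In section \ref{sec:conv} we prove cancellation of the poles and convergence.
Sections \ref{sec:eig} and \ref{sec:nec} show that the quantization condition is sufficient and necessary.
Section \ref{sec:one} derives Eq.(\ref{eq:N1}), and section \ref{sec:disc} lists remaining problems.

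\section{Ruijsenaars-van Diejen operators with $N$ variables} \label{sec:op}

\subsection{Notation}
Let $a_\pm>0$ and $g,h_1,\dots,h_8\in\C$. Set $\sigma=ia_-$, $\tau=ia_+$ and
\begin{align}
&q=e^{2\pi i\sigma},\quad p=e^{2\pi i\tau},\quad t=e^{2\pi ig},\quad t_n=e^{\pi i(2h_n+\sigma+\tau)},\\
&\kappa=\kappa_N=pq\,t^{N-1}e^{\pi i(h_1+\cdots+h_8)}.\nonumber
\end{align}
We use $\theta(y)=\theta(y;p)=(y;p)_\infty(p/y;p)_\infty$ and
\begin{equation}
(y;p,q)=\prod_{j,m\ge0}(1-q^jp^my),\qquad \Gamma(y)=\frac{(pq/y;p,q)}{(y;p,q)}.
\end{equation}
Then $\theta(py)=\theta(1/y)=-\theta(y)/y$ and $\Gamma(qy)=\theta(y)\Gamma(y)$.

Let $R$ consist of the short roots $\pm e_i\pm e_j$ $(i\ne j)$ and the long roots $\pm2e_i$, and let $W$ be its Weyl group.
Write $\mu^2=\ip{\mu}{\mu}$, $\av=2\alpha/\alpha^2$, $\omega_r=e_1+\cdots+e_r$ and $\rho=\omega_1+\cdots+\omega_N$.
The set $R_+$ is defined by $\ip{\alpha}{\rho}>0$.
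For $z\in\C^N$ put $x_j=e^{2\pi iz_j}$, $x^\mu=e^{2\pi i\ip{\mu}{z}}$ and $T^\mu f(z)=f(z+\sigma\mu)$.
A function is called $\tau$-periodic if it is invariant under $\tau\Z^N$, and elliptic if it is invariant under $\Z^N+\tau\Z^N$. Define
\begin{align}
c(z)&=\prod_{\alpha\in R_+}\Gamma(x^\alpha)\prod_{\alpha\in R_+\text{ short}}\Gamma(tx^\alpha)^{-1}\prod_{j,n}\Gamma(t_nx_j)^{-1},\\
P(z)&=\prod_{\alpha\in R\text{ short}}\Big(\frac{pqx^\alpha}{t};p,q\Big)\prod_{j,n}\Big(\frac{pqx_j}{t_n};p,q\Big)\Big(\frac{pq}{t_nx_j};p,q\Big).\nonumber
\end{align}
The function $P$ is invariant under $W\ltimes\Z^N$, and $Pc/\prod_{\alpha\in R_+}\Gamma(x^\alpha)$ is entire.
Note that $t_n$, $\kappa$, $c$ and $P$ are symmetric in $\sigma$ and $\tau$.

The walls $\ip{\alpha}{\xi}\in\Z$ cut $\R^N$ into alcoves.
The fundamental alcove is the one containing $z_*=(3^{-1},\dots,3^{-N})$. We set
\begin{align}
&\Omega_\delta=\{z:\operatorname{dist}(\ip{\alpha}{\re z},\Z)>\delta\text{ for all }\alpha\in R\},\\
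&Y(\alpha;n,m,j)=\{z:\ip{\alpha}{z}=n+m\tau+j\sigma\}\qquad(n,m,j\in\Z).\nonumber
\end{align}

In the proofs, $\sigma$ and $\tau$ move slightly off the imaginary axis.
We fix a compact neighbourhood of the given parameters, and let $\cP_M$ be its subset where $|\re\sigma|,|\re\tau|\le\delta_0/M$.
The small constant $\delta_0$ may depend on $\delta$.
We regard each $Y$ as a hypersurface in the space of variables and parameters.
A function is \emph{regular} on $Y$ if $Y$ is not in its polar set.
This can be checked at a generic point of $Y$, with generic couplings and with $1,\sigma,\tau$ independent over $\mathbb Q$.
The letter $C$ denotes positive constants.

\begin{lemma}\label{lem:cousin}
Let principal parts be prescribed along the hyperplanes $Y$, with $j$ bounded.
Assume that they are invariant under $\Z^N+\tau\Z^N$ and are locally realized by meromorphic functions.
Then they are realized by a $\tau$-periodic function $f$ such that all $f(z+e_j)-f(z)$ are constant.
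It is unique up to an additive constant, and it can be chosen locally holomorphic in the parameters.
\end{lemma}
\begin{proof}
Solve the first Cousin problem on the product of $\C^N/\tau\Z^N\cong(\C^\times)^N$ and a polydisc of parameters, which is a Stein manifold \cite{Hor}.
The differences $f(z+e_j)-f(z)=\sum_\nu d_{j,\nu}e^{2\pi i\ip{\nu}{z}/\tau}$ are entire, and
\[
(e^{2\pi i\nu_l/\tau}-1)d_{j,\nu}=(e^{2\pi i\nu_j/\tau}-1)d_{l,\nu}.
\]
Since $|e^{2\pi i/\tau}|\ne1$, all terms with $\nu\neq0$ are removed by subtracting an entire function from $f$.
The difference of two solutions has an entire elliptic gradient and is $\tau$-periodic, so it is constant.
\end{proof}

\subsection{The operators}
For $\mu\in\{0,\pm1\}^N$ put
\begin{equation}
V_\mu=\prod_{j:\,\mu_j\ne0}\frac{\prod_{n=1}^8\theta(t_nx_j^{\mu_j})}{\theta(x_j^{2\mu_j})\theta(qx_j^{2\mu_j})}
\prod_{\alpha\in R\text{ short}}\ \prod_{0\le l<\ip{\alpha}{\mu}}\frac{\theta(tq^lx^\alpha)}{\theta(q^lx^\alpha)}.
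\end{equation}
Equivalently $V_\mu(z)=c(uz)/c(u(z+\sigma\mu))$, where $u\in W$ makes $u\mu$ dominant.
This defines $V_\mu$ for all $\mu\in\Z^N$.
Both $V_\mu$ and $c/T^\mu c$ are multiplied by $\kappa^{-2\ip{\mu}{\nu}}$ under $z\to z+\tau\nu$.
The operators are
\begin{equation}
H_r=\sum_{\mu\in\{0,\pm1\}^N}A_{r,\mu}T^\mu,\qquad A_{r,\mu}=V_\mu\,U_{N-\mu^2,\,r-\mu^2}\big((z_j)_{\mu_j=0}\big)
\end{equation}
for $r=1,\dots,N$.
Here $U_{N,0}=1$ and $U_{N,r}=0$ for $r<0$.
For $1\le r\le N$, the function $U_{N,r}=A_{r,0}$ is $W$-invariant and elliptic, vanishes at $z_*$, and has poles only on $Y(\alpha;n,m,-1)$, $\alpha\in R$, where
\begin{equation}
A_{r,0}+\kappa^{m(\av)^2}A_{r,\av}\quad\text{is regular.} \label{eq:U}
\end{equation}
We write $H_r^+=H_r$. A superscript $-$ always indicates that $\sigma$ and $\tau$ are exchanged.

Up to an additive constant, $H_1^+$ is the operator $A_+(h;z)$ in Eq.(4.1) of \cite{Tak}, whose coupling $\mu$ is our $g$.
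Indeed the coefficients of the shifts agree.
The potential there satisfies Eq.(\ref{eq:U}) at its poles $z_j+\sigma/2=0,\frac12,\frac\tau2,-\frac{1+\tau}2$, with $m=0,0,1,-1$, by the quasi-periodicity of $\theta$.
The higher operators go back to \cite{vD94,KH}, and their description by residues to \cite{Rai}.
We give a direct construction, because we need holomorphic dependence on all parameters.

For $\xi\in\R^N$ put $G_\xi(z)=\kappa^{(z-\xi)^2/(\sigma\tau)}$, with a fixed branch of $\log\kappa$.

\begin{prop}\label{prop:H}
(i) The functions $U_{N,r}$ exist and depend holomorphically on the parameters in $\cP_1$.

(ii) Fix $\alpha,n,m$ and $\xi$ with $\ip{\alpha}{\xi}=n$, and write $Y_j=Y(\alpha;n,m,j)$.
Let $z_0$ be a generic point of some $Y_j$.
Let $\mathcal A$ be the space of families $f$ of germs at the points of $z_0+\sigma\Z^N$, with at most simple poles on the $Y_j$, such that $f(z)-f(z-j\sigma\av)$ is regular on $Y_j$ for all $j$.
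Then $\hat H=G_\xi^{-1}H_rG_\xi$ preserves $\mathcal A$.
\end{prop}
\begin{proof}
We use induction on $N$, so that $A_\mu=A_{r,\mu}$ is known for $\mu\ne0$.
Put $\zeta=\ip{\alpha}{z}-n-m\tau$.
The coefficients $\hat A_\mu$ of $\hat H$ are $\tau$-periodic.
Hence $\hat H$ commutes with the reflection $s$ in $\zeta=0$.

Let $f$ be regular and $s$-invariant.
Split $\hat Hf$ into sums over the strings $(\mu+\Z\av)\cap\{0,\pm1\}^N$.
Each sum is $s$-invariant with at most simple poles, so it is regular on $\zeta=0$.
Other poles occur only for strings $\mu,\mu\pm\av$, where $\mu$ vanishes on the support of $\alpha$, and they lie on $\zeta=\pm\sigma$.
By symmetry we consider $\zeta=-\sigma$.
There $T^\mu f=T^{\mu+\av}f$ and $T^{\mu+\av}G_\xi/T^\mu G_\xi=\kappa^{m(\av)^2}$.
So the pole cancels if $A_\mu+\kappa^{m(\av)^2}A_{\mu+\av}$ is regular.

For $\mu=0$ this is Eq.(\ref{eq:U}).
For $\mu\ne0$ we may assume that $\mu$ and $\alpha$ have non-negative entries.
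Then $V_{\mu+\av}/V_\mu$ is the function $V_{\av}$ of the variables $(z_j)_{\mu_j=0}$, multiplied by
\[
\prod_{j:\,\mu_j\ne0}\ \prod_{l:\,\alpha_l\ne0}\frac{\theta(tqx_jx_l)\,\theta(x_j/x_l)}{\theta(qx_jx_l)\,\theta(tx_j/x_l)}.
\]
On $qx^\alpha=p^m$ this product equals $t^{-m(\av)^2\mu^2}$.
Since $\kappa_Nt^{-\mu^2}=\kappa_{N-\mu^2}$, the condition is Eq.(\ref{eq:U}) for $N-\mu^2$ variables.

Taking $f=1$, we see that $-\sum_{\mu\ne0}\hat A_\mu$ has the principal parts required of $A_0$ on all hyperplanes with $n=\ip{\alpha}{\xi}$.
In a fundamental domain for the periods, no other polar hyperplane comes near the points with $\re z=\xi$.
Thus Lemma \ref{lem:cousin} applies.
Averaging over $W$, which contains $-1$, makes the solution elliptic. This proves (i).

Finally, $\mathcal A$ consists of the families $f_1+\cot(\pi\zeta/\sigma)f_2$ with $f_1,f_2$ regular and $s$-invariant.
The operator $\hat H$ commutes with $\cot(\pi\zeta/\sigma)$, which proves (ii).
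\end{proof}

\section{Formal Floquet solutions and the main theorem} \label{sec:formal}

\subsection{The recursion}
For $\beta\in\Z^N$ put $Q^\beta=\prod_rQ_r^{\ip{\beta}{\omega_r}}$ and $|\beta|=\ip{\beta}{\rho}$.
We write $\beta>0$ if $\beta\ne0$ and all these exponents are non-negative.
For $k\in\C^N$ and $k_{N+1}=0$, the substitution $Q_r=q^{k_r-k_{r+1}}$ gives $Q^\beta=q^{\ip{k}{\beta}}$ and
\begin{equation}
H_r(c\,x^{-k}\Phi)=Q^{-\omega_r}c\,x^{-k}L_r\Phi,\qquad L_r=\sum_\mu Q^{\omega_r-\mu}B_{r,\mu}T^\mu .
\end{equation}
Here $B_{r,\mu}=A_{r,\mu}T^\mu c/c$ is elliptic, with poles only on hyperplanes $Y$ with $|j|\le2$.
We have $B_{r,\omega_r}=1$, and $\omega_r-\mu>0$ in all other terms.

Consider the following condition on a power series $\Phi$ in $Q$ with meromorphic coefficients.

\smallskip
\noindent(R) \emph{The poles lie on the hyperplanes $Y(\alpha;n,m,j)$ with $\alpha\in R_+$ and $j\ge1$. On each of them}
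\begin{equation}
\Phi(z)-\kappa^{mj(\av)^2}Q^{j\av}\frac{c(z-j\sigma\av)}{c(z)}\Phi(z-j\sigma\av) \label{eq:R}
\end{equation}
\emph{is regular.}
\smallskip

The quotient of $c$-functions has a simple pole on $Y$.
Thus (R) says that the poles are simple, and it expresses their residues by coefficients of lower degree.
In degree $M$ there are poles only for $j\le M$.

\begin{prop}\label{prop:formal}
For generic parameters there is a unique series
\begin{equation}
\Phi=\sum_{\beta}\varphi_\beta(z)Q^\beta=\exp\sum_{\beta>0}\ell_\beta(z)Q^\beta
\end{equation}
satisfying {\rm(R)} such that $\ell_\beta$ is $\tau$-periodic, $\ell_\beta(z_*)=0$, and
\begin{equation}
\ell_\beta(z+\nu)=\ell_\beta(z)+2\pi i\ip{w_\beta}{\nu}\qquad(\nu\in\Z^N)
\end{equation}
with constant vectors $w_\beta$.
It satisfies $L_r\Phi=\cE_r(Q)\Phi$ with $\cE_r=1+O(Q)$ independent of $z$.
The terms of degree $\le M$ depend holomorphically on the parameters in $\cP_M$, except where $j\sigma\in\tau\Z$ for some $1\le j\le CM$.
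\end{prop}
\begin{proof}
First we show that $L_r$ preserves (R) for germs along an orbit $z_0+\sigma\Z^N$ as in Proposition \ref{prop:H}.
Near $z_0+\sigma\mu$ put $\chi=Q^{-\mu}c/G_\xi$, with an extra factor $\cot(\pi\zeta/\sigma)$ if $m\ge1$.
Then $\chi$ has a simple pole on $Y_j$ for $j\le0$, and is regular and non-zero for $j\ge1$.
On $Y_j$ we have $G_\xi(z)/G_\xi(z-j\sigma\av)=\kappa^{mj(\av)^2}$.
Hence (R) means that the coefficients of $\chi\Phi$ belong to $\mathcal A$.
The claim follows from $\hat H(\chi\Phi)=Q^{-\omega_r}\chi L_r\Phi$.

Suppose now that $\Phi'=\exp\sum_{|\beta|<M}\ell_\beta Q^\beta$ satisfies (R) and $(L_r-\cE'_r)\Phi'=0$ in degrees $<M$. Let $|\beta|=M$.
Condition (R) prescribes the principal parts of $\ell_\beta$: they are those of minus the coefficient of $Q^\beta$ in Eq.(\ref{eq:R}) for $\Phi'$.
Call this collection $\pi$.
A translation by a period permutes the expressions (\ref{eq:R}), up to factors $1+O(Q)$ independent of $z$.
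Their lower coefficients are regular, so $\pi$ is periodic.

We must show that $\pi$ is locally realized, also where several hyperplanes meet.
Let $f_r$ be the coefficient of $Q^\beta$ in $(L_r-\cE'_r)\Phi'$.
It is elliptic, because the lower coefficients vanish.
Along an orbit we can add germs of degree $\ge M$ to $\Phi'$, degree by degree, so that (R) holds exactly.
Applying $L_r-\cE_r'$ gives a series which satisfies (R) and starts in degree $M$.
Its lowest coefficients are therefore regular.
This says that the principal parts of $f_r$ are $(1-T^{\omega_r})\pi$.

The $\omega_r$ generate $\Z^N$.
Hence for every $\mu$ there is a meromorphic function with principal parts $(1-T^\mu)\pi$.
It realizes $\pi$ near any point $z$ such that $z+\sigma\mu$ is outside the support of $\pi$.
This support consists of $M|R_+|$ families of hyperplanes, indexed by $(\alpha,j)$.
On $\cP_M$, a relation $j\sigma\in\Z+\tau\Z$ with $1\le j\le CM$ forces $j\sigma\in\tau\Z$, which we excluded.
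So each family contains at most one of the points $z+l\sigma\rho$, $0\le l\le M|R_+|$, and a suitable $\mu$ exists.

Lemma \ref{lem:cousin} now gives a unique $\ell_\beta$.
The function $f_r+(T^{\omega_r}-1)\ell_\beta$ is entire and elliptic, hence constant.
It is the coefficient of $Q^\beta$ in $\cE_r$.
\end{proof}

In particular the $H_r$ commute, since a non-zero difference operator cannot annihilate $c\,x^{-k}\Phi$ identically in $Q$.

The next identity is the reason for multiplying the two series. Put
\begin{equation}
\Psi_{\beta,\beta'}(z)=P(z)c(z)x^{-k}\varphi^+_\beta(z)\varphi^-_{\beta'}(z)\,q^{\ip{k}{\beta}}p^{\ip{k}{\beta'}},
\end{equation}
where $\varphi^\pm_\beta=0$ unless $\beta\ge0$.

\begin{prop}\label{prop:pair}
Let $\alpha\in R_+$, and let $s$ be the reflection in $\ip{\alpha}{z}=n$.
On $Y=Y(\alpha;n,m,j)$ the function $\Psi_{\beta,\beta'}$ has at most a simple pole, and
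\[
\Psi_{\beta,\beta'}(z)+\Psi_{\beta-j\av,\,\beta'-m\av}(sz)
\]
is regular.
\end{prop}
\begin{proof}
On $Y$ the function $c$ has a simple pole if $j,m\le0$ and a simple zero if $j,m\ge1$.
The factor $\varphi^+_\beta$ has a pole only if $j\ge1$, and $\varphi^-_{\beta'}$ only if $m\ge1$.
So $f_{\beta,\beta'}=c\varphi_\beta^+\varphi^-_{\beta'}$ has at most a simple pole. Moreover
\[
f_{\beta,\beta'}(z)-\kappa^{mj(\av)^2}f_{\beta-j\av,\beta'}(z-j\sigma\av)
\]
is regular on $Y$.
For $j\ge1$ this follows from (R), because $c\varphi^-_{\beta'}$ is regular and $\varphi^-_{\beta'}$ is $\sigma$-periodic.
For $j<0$ it is the same relation read backwards.

Now apply the modular dual relation on $Y(\alpha;n,m,-j)$.
The two powers of $\kappa$ cancel, so
$f_{\beta,\beta'}(z)-f_{\beta-j\av,\beta'-m\av}(z-(j\sigma+m\tau)\av)$ is regular on $Y$.
On $Y$ we have $z-(j\sigma+m\tau)\av=sz$, and $s$ changes the sign of a residue.
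The remaining factors of the two terms agree on $Y$.
\end{proof}

\subsection{The main theorem}
Put $d(k)=\min_{1\le r\le N}\re(k_r-k_{r+1})$ and
\begin{equation}
S_L(z;k)=\sum_{a_-|\beta|<L}\ell^+_\beta(z)q^{\ip{k}{\beta}}+\sum_{a_+|\beta|<L}\ell^-_\beta(z)p^{\ip{k}{\beta}}.
\end{equation}
Define $w_L(k)$ in the same way, with $w_\beta^\pm$ in place of $\ell_\beta^\pm$.
Call $L>0$ \emph{admissible} if its distance from $a_+\Z\cup a_-\Z$ is at least $\min(a_+,a_-)/10$.
Every positive interval of length $\min(a_+,a_-)$ contains such a number.
Finally set
\begin{align}
E_r^+(k)&=q^{-k_1-\cdots-k_r}\cE_r^+(q^{k_1-k_2},\dots,q^{k_N}),\\
E_r^-(k)&=p^{-k_1-\cdots-k_r}\cE_r^-(p^{k_1-k_2},\dots,p^{k_N}).\nonumber
\end{align}

\begin{thm}\label{thm:main}
Let $N\ge1$, $a_\pm>0$ and $g,h_1,\dots,h_8\in\C$ be arbitrary, and let $\delta>0$ be sufficiently small.
There are constants $d_0,d_1,K$ with the following properties.

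(i) Let $d(k)>d_0$. The series $E_r^\pm(k)$ converge.
For admissible $L$, the sums $S_L$ and $w_L$ are finite, being defined by continuity if $a_-/a_+$ is rational.
As $L\to\infty$ they converge to holomorphic functions $S(z;k)$, $z\in\Omega_\delta$, and $w(k)$.

(ii) Let $\lambda\in\Z^N$ and $d(\lambda)>d_1$. The quantization condition
\begin{equation}
k=\lambda+w(k) \label{eq:Q}
\end{equation}
has a unique solution with $d(k)>d_0$. For this $k$, the function
\begin{equation}
F_\lambda(z)=\sum_{u\in W}\Psi(uz;k),\qquad \Psi(z;k)=P(z)c(z)x^{-k}e^{S(z;k)},
\end{equation}
extends to a non-zero entire function invariant under $W\ltimes\Z^N$, and
\begin{equation}
H_r^\pm(F_\lambda/P)=E_r^\pm(k)\,F_\lambda/P\qquad(r=1,\dots,N).
\end{equation}

(iii) Let $a_-/a_+$ be irrational.
Let $F\ne0$ be entire and invariant under $W\ltimes\Z^N$, and suppose that $H_r^\pm(F/P)=s_1^\pm\cdots s_r^\pm\,F/P$ for all $r$ and both signs.
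If $|s_r^\pm|>K|s_{r+1}^\pm|$ for $r=1,\dots,N$, where $s^\pm_{N+1}=1$, then $F$ is a constant multiple of one of the $F_\lambda$.
\end{thm}

\section{Cancellation of poles and convergence} \label{sec:conv}

In this section the constants may depend on $\delta$ and on a compact set of values of $z$, but not on $\beta$, $M$, $L$ or $k$.
The two lemmas apply to both $\Phi^+$ and $\Phi^-$.

\subsection{Estimates of the coefficients}
\begin{lemma}\label{lem:incr}
Fix $\mu\in\Z^N$ and put $\Delta_\mu=\log(T^\mu\Phi/\Phi)$.
For $|\beta|\le M$, the coefficients of $Q^\beta$ in $\Delta_\mu$ and $\log\cE_r$ are holomorphic on all of $\cP_M$ and bounded by $C^{|\beta|}$, for $z\in(\Omega_\delta\cap\R^N)+\tau\R^N$.
\end{lemma}
\begin{proof}
Let $[\,\cdot\,]$ be the mean over the torus $z+\tau(\R/\Z)^N$.
Cauchy's theorem gives $[\Delta_\mu]=0$.
Put $f_r=\Delta_{\omega_r}-\log\cE_r$.
Then $\log\cE_r=-[f_r]$ and $\Delta_{\omega_r}=f_r-[f_r]$, and each $\Delta_\mu$ is a fixed finite sum of translates of the $\pm\Delta_{\omega_r}$.
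The eigenvalue equation becomes
\[
f_r=\log\Big(1-\sum_{\mu\ne\omega_r}Q^{\omega_r-\mu}B_{r,\mu}\,e^{\Delta_\mu+[f_r]}\Big).
\]
This determines the $f_r$ recursively, without any division.
Up to degree $M$ the argument is shifted by at most $CM$ steps $\sigma$, so it stays in a region where the $B_{r,\mu}$ are bounded.
Put $Q=yQ^0$ with $|Q_r^0|=1$.
Then $f_r$ is majorized by the solution of $f=-\log(1-Cy(1-y)^{-1}e^{Cf})$, which is holomorphic at $y=0$.
\end{proof}

To estimate $\Phi$ itself we use the condition
\begin{equation}
|j\sigma-m\tau|\ge\frac{\delta_1}{M(j^2+m^2)}\qquad\text{for all }(j,m)\in\Z^2\setminus\{0\}. \label{eq:good}
\end{equation}
Let $\tau$ and $\sigma_0$ be imaginary.
If $\delta_1$ is small, then for every large $M$ there is a circle with centre $\sigma_0$ and radius in $[\delta_0/4M,\delta_0/2M]$ on which Eq.(\ref{eq:good}) holds.
Indeed, for each $j\geq1$ we only have to exclude $O(j)$ intervals of radii, each of length $2\delta_1/(Mj^3)$.
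We call it a \emph{good circle}.

\begin{lemma}\label{lem:bound}
Let the parameters lie in $\cP_M$ and satisfy Eq.(\ref{eq:good}).
For $|\beta|\le M$ and $z$ in a compact subset of $\Omega_\delta$, we have $|\ell_\beta(z)|,|w_\beta|\le MC^{|\beta|}$.
\end{lemma}
\begin{proof}
Over one alcove, expand $\ell_\beta$ in the functions $e^{2\pi i\ip{\nu}{z}/\tau}$.
For $\nu_j\ne0$, its coefficient is that of $(T^{e_j}-1)\ell_\beta$ divided by $e^{2\pi i\nu_j\sigma/\tau}-1$.
This denominator has modulus at least $1/(CM\nu_j^2)$.
By Lemma \ref{lem:incr} for $\delta/2$, the Fourier terms of $(T^{e_j}-1)\ell_\beta$ decay exponentially.
Hence $|\ell_\beta(z')-\ell_\beta(z)|\le MC^{|\beta|}$ for $z,z'$ over the same alcove.
Exponentiating, we obtain:
\begin{equation}
\text{the coefficients of degree $\le M$ of }\Phi(z')/\Phi(z)\text{ are at most }C^M. \label{eq:comp}
\end{equation}

Next we cross a wall.
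Take real points $z$ and $z'=z+be_j$ in adjacent alcoves, with $b$ so small that $z_*-be_j$ lies in the fundamental alcove.
We decrease $\delta$ if necessary. In the series
\[
f(\zeta)=\Phi(z+\zeta e_j)\,\Phi(z_*-\zeta e_j)/\Phi(z)
\]
the Floquet multipliers cancel.
So its coefficients of degree $\le M$ are elliptic functions of $\zeta$ with at most $CM$ poles.
They are bounded by $C^M$ on a fixed disc about $0$, and their poles stay at a fixed distance from $b$.
Apply the maximum principle on the torus with this disc removed.
The logarithm of the modulus of a coefficient is at most $CM$ plus the sum of the Green functions with these poles.
At $\zeta=b$ this is $O(M)$.
Thus (\ref{eq:comp}) holds for adjacent alcoves, and hence for any two points of the compact set.

It remains to take the logarithm.
Put $Q=yQ^0$ as before, and let $f_\pm(y)$ be the Taylor polynomials of degree $M$ of $\Phi(z)^{\pm1}$.
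Their coefficients are at most $C^M$, and $f_+f_-=1+O(y^{M+1})$.
On a disc whose radius is independent of $M$, we therefore have $|f_+f_--1|<1$ and $|f_+|\le C^M$.
The Borel-Carath\'eodory inequality for $\log f_+$ gives the bound on $\ell_\beta$.
Finally $2\pi i\ip{w_\beta}{e_j}=\ell_\beta(z_*+e_j)$.
\end{proof}

\subsection{Cancellation at rational ratios}
\begin{prop}\label{prop:cancel}
Fix $\tau=ia_+$, and let $\sigma_0/\tau$ be a positive rational number.
Let $a\in i\R_{>0}$ generate $\Z\sigma_0+\Z\tau$. For $\gamma\in a\Z^N$ put
\[
\Lambda_\gamma=\ell^+_{\gamma/\sigma_0}\,q^{\ip{k}{\gamma/\sigma_0}}+\ell^-_{\gamma/\tau}\,p^{\ip{k}{\gamma/\tau}},
\]
where a term is omitted unless its index is an integer vector $>0$.
Then $\Lambda_\gamma$ is holomorphic at $\sigma=\sigma_0$ for $z\in\Omega_0$.
\end{prop}
\begin{proof}
Lemma \ref{lem:bound} on good circles, with $M\to\infty$, shows that $\Lambda_\gamma$ has at most a simple pole at $\sigma_0$.
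This extends from $\Omega_0$ to all $z$: clear the denominators belonging to the hyperplanes $Y$, and note that the Laurent coefficients in $\sigma$ are then holomorphic in $z$.
So the residue $X(z)$ is meromorphic, with poles only on $\ip{\alpha}{z}\in\Z+\Z a$.
We show that $X=0$ by induction on $|\gamma/a|$.
By continuity we may take the couplings generic.

By Lemma \ref{lem:incr} and the periodicity of $\ell^\pm_\beta$, the increments of $\Lambda_\gamma$ under $\sigma\Z^N$ and $\tau\Z^N$ are holomorphic at $\sigma_0$.
Hence $X$ is invariant under $a\Z^N$.

Let $\Psi_\gamma$ be the sum of the $\Psi_{\beta,\beta'}$ with $\sigma_0\beta+\tau\beta'=\gamma$.
Then $\Psi_\gamma/(Pc\,x^{-k})$ is $\Lambda_\gamma$ plus a polynomial in lower $\Lambda_{\gamma'}$.
So the residue of $\Psi_\gamma$ at $\sigma_0$ is $Z=Pc\,x^{-k}X$.
By Proposition \ref{prop:pair},
\[
\Psi_\gamma(z)+\Psi_{\gamma-la\av}(sz)
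\]
is regular on every $Y(\alpha;n,m,j)$ with $j\sigma_0+m\tau=la$.
Its residue at $\sigma_0$ is therefore regular on $\ip{\alpha}{z}=n+la$.
For $l\ge1$ the second term has no residue, by induction, so $Z$ itself is regular there.
For $l=0$, the sum $Z(z)+Z(sz)$ is regular.

At $\sigma=\sigma_0$, the factor $\Gamma(x^\alpha)$ is finite and non-zero for $l=1$, and has at most a simple zero for $l=2$.
By periodicity, $X$ is regular for all odd $l$ and has at most a simple pole for all even $l$.
For $l=0$, the factor $\Gamma(x^\alpha)$ has a simple pole.
A pole of $X$ there would give $Z$ a double pole, which cannot cancel in $Z(z)+Z(sz)$.
Thus $X$ is entire.
Its gradient is invariant under $\Z^N+a\Z^N$, so $X$ is constant, and $X(z_*)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (i)}
Let $L<L'\le L+C$ be admissible, and let $M$ be an integer close to a large fixed multiple of $1+L+|\im k|$.
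Keep the index sets in $S_{L'}-S_L$ fixed, and let $\sigma$ vary inside a good circle about $ia_-$.

Suppose that $\sigma_0\beta=\tau\beta'$ for some $\sigma_0$ in this disc, and that one of the two terms occurs in $S_{L'}-S_L$.
Then $a_-|\beta|$ and $a_+|\beta'|$ differ by less than $\min(a_+,a_-)/10$, so the other term occurs too.
By Proposition \ref{prop:cancel}, $S_{L'}-S_L$ is holomorphic in the disc.

On the circle we have $|q^{\ip{k}{\beta}}|\le C^{|\beta|}e^{-\pi a_-|\beta|d(k)}$, and similarly for $p$.
Lemma \ref{lem:bound} and the maximum principle give
\begin{equation}
|S_{L'}-S_L|\le(1+|\im k|)\,C^{L+1}e^{-\pi Ld(k)}.
\end{equation}
Also $S_L=0$ for $L=\min(a_+,a_-)/2$.
Hence, for $z$ in a given compact set and large $d(k)$, the limits exist and
\begin{equation}
|S(z;k)|,\ |w(k)|\le C(1+|\im k|)e^{-\varepsilon d(k)} \label{eq:small}
\end{equation}
with some $\varepsilon>0$.
The estimate is locally uniform in the parameters, and it also holds with $20$ in place of $10$ in the definition of admissibility.
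So $S$ and $w$ are continuous in $a_-$ and the couplings.

By Lemma \ref{lem:incr}, the series $\cE_r^\pm$ and $\Delta^\pm_\mu$ converge, and we may assume that $|\Delta^\pm_{e_j}|\le1$ on $\Omega_\delta$.
The increments of $S_L$ under $\sigma\mu$ and $\tau\mu$ are partial sums of $\Delta_\mu^+$ and $\Delta_\mu^-$.
Since $\Omega_\delta$ is covered by translates of a compact subset of $\Omega_{\delta/2}$, one constant $d_0$ serves for all of $\Omega_\delta$.
This proves (i), and shows that
\begin{equation}
H_r^\pm(\Psi/P)=E_r^\pm(k)\Psi/P,\qquad \Psi(z+\nu)=e^{-2\pi i\ip{k-w(k)}{\nu}}\Psi(z). \label{eq:floquet}
\end{equation}

We record two growth estimates for bounded $\re z$:
\begin{equation}
|S|\le C|\im z|+O_k(1),\qquad S=o(|\im z|)\ \text{ if }a_-/a_+\notin\mathbb Q. \label{eq:growth}
\end{equation}
The first follows from the bound on the increments.
For the second, each $S_L$ is a finite sum of periodic functions, and the increments of $S-S_L$ tend to zero uniformly.

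\section{Construction of the eigenfunctions} \label{sec:eig}

On each facet of each alcove choose a \emph{window}.
This is a small open cylinder in $\R^N$, perpendicular to the wall and symmetric about it, whose closure meets no other wall.
We choose the windows disjoint and permuted by $W\ltimes\Z^N$, and take $\delta$ small compared with their size and their distance from the other walls.

\begin{prop}\label{prop:wall}
Let $s$ be the reflection in a wall $\ip{\alpha}{z}=n$, and let $d(k)>d_0$.
Then $\Psi(z)+\Psi(sz)$ extends holomorphically to the tube over each window on this wall.
It is bounded there by $\exp(C_k(1+|\im z|)^4)$.
\end{prop}
\begin{proof}
Write $z=z'+\zeta\av/2$ with $\ip{\alpha}{z'}=n$, and put $f(\zeta)=\Psi(z)+\Psi(sz)$.
The product $(y;p,q)$ has modulus at most $\exp(C(1+\log^+|y|)^3)$.
Its modulus is at least $(\eta/C)^{C(1+\log^+|y|)}$ if $\log y$ is at distance $\ge\eta$ from its zeros, where $\eta\le1$.
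Hence $|f|\le\exp(C_k(1+|\im z|)^3)$ on $\Omega_\delta$, and we can define
\[
J(\zeta_1)=\frac1{2\pi i}\Big(\int_{\re\zeta=2\delta}-\int_{\re\zeta=-2\delta}\Big)\frac{f(\zeta)e^{-\zeta^4}}{\zeta-\zeta_1}\,d\zeta .
\]
It suffices to prove that $J=0$ for $|\re\zeta_1|>2\delta$.
By the jump formula, $e^{\zeta^4}J(\zeta)$ is then the required continuation in the middle strip.
Now $J$ is continuous in the parameters and holomorphic in $k$.
So we may assume that $a_-/a_+$ is a quadratic irrational, that the couplings are generic, and that $d(k)$ is as large as we like.
Constants may now depend on these parameters and on $z'$.

By Lemma \ref{lem:bound} and periodicity, $|\varphi_\beta^+|\le C^{|\beta|}$ on the two lines.
The product of $\varphi_\beta^+$ and
\[
\prod_{j=1}^{|\beta|}\big(e^{2\pi i\zeta/\tau}-e^{2\pi ij\sigma/\tau}\big)
\]
is holomorphic and periodic in the strip, so it is at most $C^{|\beta|}$ there.
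The points $e^{2\pi ij\sigma/\tau}$ have mutual distances at least $1/(C|\beta|)$.
So the product of all factors but the smallest is at least $(|\beta|-1)!/(C|\beta|)^{|\beta|-1}$ in modulus. Consequently
\begin{equation}
|\varphi_\beta^+|\le C^{|\beta|}\big/\operatorname{dist}\big(\zeta,\{j\sigma+m\tau:1\le j\le|\beta|,\ m\in\Z\}\big) \label{eq:strip}
\end{equation}
in the strip, and likewise for $\varphi^-_\beta$.

There are arbitrarily large $y$ such that $|iy-j\sigma-m\tau|\ge C^{-1}(1+|j|+|m|)^{-3}$ for all $j,m$.
On the boundary of the rectangle $|\re\zeta|\le2\delta$, $|\im\zeta|\le y$, the sums
\[
f_L=\sum_{a_-|\beta|+a_+|\beta'|<L}\big(\Psi_{\beta,\beta'}(z)+\Psi_{\beta,\beta'}(sz)\big)
\]
converge uniformly by Eq.(\ref{eq:strip}).
The limit is $f$ on the vertical sides, and is at most $e^{C_ky^3}$ on the horizontal sides.

Fix $y$ and let $L$ be large.
The poles of $f_L$ in the rectangle are points $j\sigma+m\tau$ with $|j|,|m|\le CL$, so their mutual distances are at least $1/(CL)$.
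By Proposition \ref{prop:pair}, the residues cancel in pairs whose weights $a_-|\beta|+a_+|\beta'|$ differ by at most $Cy$.
Thus every unpaired term has weight at least $L-Cy$.
Using Eq.(\ref{eq:strip}) on small circles about the poles, we find that the sum of the moduli of the residues of $f_L$ is $O(C^Le^{-2\pi Ld(k)})$.
It tends to zero.
So the integral of $f_Le^{-\zeta^4}/(\zeta-\zeta_1)$ around the rectangle tends to zero.
Letting $y\to\infty$ gives $J(\zeta_1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Increase $d_0$ if necessary.
By Eq.(\ref{eq:small}), any solution of Eq.(\ref{eq:Q}) with $d(k)>d_0$ has small imaginary part and satisfies $|k-\lambda|\le1/4$.
For large $d(\lambda)$, the map $k\mapsto\lambda+w(k)$ is a contraction of this ball.
Hence the solution exists and is unique.

For this $k$, the function $\Psi$ is $\Z^N$-periodic by Eq.(\ref{eq:floquet}).
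Therefore, near any wall, the terms of $F_\lambda$ can be grouped in pairs $\Psi(uz)+\Psi(usz)$.
By Proposition \ref{prop:wall}, $F_\lambda$ is holomorphic on the tube over the union of $\Omega_\delta\cap\R^N$ and all windows.
This union is connected, and its convex hull is $\R^N$.
Bochner's tube theorem states that a holomorphic function on a connected tube extends to its convex hull \cite{Hor}.
So $F_\lambda$ is entire, and the eigenvalue equations follow from Eq.(\ref{eq:floquet}).

On a small real ball in $\Omega_\delta$ we have
\[
F_\lambda(z)=\sum_{u\in W}P(z)c(uz)e^{-2\pi i\ip{\lambda}{uz}}+O(e^{-\varepsilon d(\lambda)}).
\]
By the Riemann-Lebesgue lemma, $\int|F_\lambda|^2$ over this ball tends to $\sum_u\int|P(z)c(uz)|^2>0$ as $d(\lambda)\to\infty$.
Hence $F_\lambda\ne0$.
\end{proof}

\section{Necessity of the quantization condition} \label{sec:nec}

We keep the assumptions of Theorem \ref{thm:main} (iii).
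For the eigenvalues $E_r^+(k)$ we have $s_{r+1}^+/s_r^+=Q_r(1+O(Q))$, and similarly for the other sign.
By the inverse function theorem, the eigenvalues of $F/P$ are $E_r^+(k^+)$ and $E_r^-(k^-)$ for some $k^\pm$.
The numbers $d(k^\pm)$ are large when $K$ is large.

\begin{prop}\label{prop:exp}
There is a vector $k$ with $\re k=\re k^+=\re k^-$ such that $F=\sum_{u\in W}C_u\Psi(uz;k)$ on the part of $\Omega_\delta$ over the fundamental alcove, with constants $C_u$.
\end{prop}
\begin{proof}
Let $\mathcal T\subset\Omega_\delta$ be the tube over a small ball in this alcove, whose closure avoids the zeros and poles of all $c(uz)$.
Let $\mathcal K$ be the field of $\tau$-periodic meromorphic functions on $\mathcal T$.
Let $I$ be the left ideal of $\mathcal D=\bigoplus_\mu\mathcal KT^\mu$ generated by the operators $c^{-1}H_rc-E^+_r(k^+)$.

We claim that $\dim_{\mathcal K}\mathcal D/I\le|W|$.
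Filter $\mathcal D$ by the norm $\|\mu\|=\max_u\ip{u\mu}{\rho}$, and put $D_\mu=c^{-1}\circ V_\mu T^\mu\circ c$.
In the associated graded ring, $D_\mu D_\nu=D_{\mu+\nu}$ if $\mu,\nu$ lie in a common closed chamber, and $D_\mu D_\nu=0$ otherwise.
So the $D_\mu$ span over $\C$ the face ring of the Coxeter complex.
The symbols $\sum_{\mu\in W\omega_r}D_\mu$ form a linear system of parameters, since on each chamber they restrict to its $N$ generators.
For a simplicial sphere, the quotient by such a system has dimension equal to the number of maximal simplices \cite{Sta}.
This number is $|W|$, which proves the claim.

Put $\psi_u^\pm=\Psi(uz;k^\pm)/(Pc)$.
The quotient $T^\mu\psi_u^+/\psi_u^+$ lies in $\mathcal K$.
Its modulus is $e^{2\pi a_-\ip{\re k^+}{u\mu}}$, up to a factor bounded above and below independently of $k^+$.
Hence the matrix $(T^{v^{-1}\rho}\psi_u^+/\psi_u^+)_{u,v\in W}$ is diagonally dominant.
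It follows that $D\mapsto(D\psi_u^+/\psi_u^+)_u$ is a bijection $\mathcal D/I\to\mathcal K^{W}$.
Choose $\Pi_u^+\in\mathcal D$ with $\Pi_u^+\psi_v^+=\delta_{uv}\psi_v^+$.
Then $1-\sum_u\Pi_u^+$ and $(T^\mu-T^\mu\psi_u^+/\psi_u^+)\Pi_u^+$ belong to $I$.

Define $\Pi_v^-$ in the same way.
The two rings of operators commute, so $F/(Pc)$ is the sum of the functions $\chi=\Pi_u^+\Pi_v^-(F/(Pc))$.
Here $\chi/\psi_u^+$ is $\sigma$-periodic and $\chi/\psi_v^-$ is $\tau$-periodic.

Suppose that $\chi\ne0$.
Its divisor is invariant under a dense subgroup of $i\R^N$, so it is empty.
Thus $|\psi_u^+/\psi_v^-|$ is bounded above and below on a smaller tube.
By Eq.(\ref{eq:growth}) we get $|u^{-1}\re k^+-v^{-1}\re k^-|\le C$, which forces $u=v$.

The logarithms of the two periodic quotients are linear up to bounded functions.
By the second estimate in Eq.(\ref{eq:growth}),
\[
\log\big(\chi(z)c(z)/c(uz)\big)=-2\pi i\ip{k}{uz}+o(|\im z|),
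\]
where $k$ lies both in $k^++ia_-^{-1}\Z^N$ and in $k^-+ia_+^{-1}\Z^N$.
There is at most one such $k$, so it does not depend on $u$.
The increments of $\Psi$ under $\sigma\Z^N$ and $\tau\Z^N$ depend only on $q^k$ and $p^k$, respectively.
Hence $Pc\,\chi/\Psi(uz;k)$ is invariant under both lattices, and it is constant.
\end{proof}

\begin{lemma}\label{lem:order}
The entire function $F$ has finite order.
\end{lemma}
\begin{proof}
Let $m(L)$ be the maximum of $|F|$ on $\|\im z\|\le L$.
By symmetry we may take $y=\im z$ dominant.
If $\|y\|$ is large, then $y_r-y_{r+1}\ge4a_-$ for some $r$, where $y_{N+1}=0$.
The equation for $H_r^+$ expresses $F(z)$ by the values $F(z-\sigma\omega_r+\sigma\mu)$ with $\mu\ne\omega_r$.
At each of these points the norm of the imaginary part is at most $\|y\|-a_-$.

The coefficients have poles on finitely many hyperplanes modulo $\Z^N+\tau\Z^N$.
They are $O(e^{C\|y\|^2})$ at a fixed distance from these hyperplanes.
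The maximum principle on a small circle $z+\zeta\rho$ avoiding them gives $m(L)\le e^{CL^2}m(L-a_-/2)$ for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (iii)]
Extend $C_u$ to $u\in W\ltimes\Z^N$ so that $C_u\Psi(uz)$ depends only on the linear part $\bar u$.
We show that $C_{us}=C_u$ for the reflection $s$ in each wall of the fundamental alcove.
These reflections generate $W\ltimes\Z^N$.
It will follow that $C_u$ is a non-zero constant and that $\Psi$ is $\Z^N$-periodic.
By Eq.(\ref{eq:floquet}) this is Eq.(\ref{eq:Q}) for some $\lambda\in\Z^N$.
Eq.(\ref{eq:small}) then gives $d(\lambda)>d_1$, and $F$ is a multiple of $F_\lambda$.

Consider $f=F-C_u(\Psi(uz)+\Psi(usz))$ on the tube over the window of $s$.
It is holomorphic, $s$-invariant and of finite order.
On the side of the fundamental alcove, the term $\Psi(uz)$ is absent from its expansion.
On the other side this term has the coefficient $C_{us}-C_u$.
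Suppose that this coefficient is not zero.

Restrict $f$ to the line $z=\xi+\zeta\bar u^{-1}\rho$, where $\xi$ is the centre of the window.
Fix three generic values of $\re\zeta$ for which $z$ lies in $\Omega_\delta$ and over the window, one on the first side and two on the second.
On these three vertical lines, as $y=\im\zeta\to+\infty$,
\begin{equation}
\log|\Psi(vz)|=b(y)+2\pi y\ip{\re k}{\bar v\bar u^{-1}\rho}+O(y). \label{eq:cubic}
\end{equation}
Here $b$ is a real polynomial of degree at most three, independent of $v$ and of the line, and the implied constant is independent of $k$.
To see this, use Eq.(\ref{eq:growth}) and $c(vz)/c(z)=e^{O(y)}$, and note that for a fixed real $\phi\notin\Z$,
\[
\log|(e^{2\pi(y+i\phi)};p,q)|=2\pi\sum_{j,m\ge0}\max(y-ja_--ma_+,0)+O(y).
\]
By the Euler-Maclaurin formula, the sum is a cubic polynomial up to $O(y)$.

Multiply $f$ by $\exp(-b(-i\zeta)+2\pi i\zeta\ip{\re k}{\rho})$.
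By Eq.(\ref{eq:cubic}), the exponential growth rate of the product is at most $C-2\pi d(k)$ on the first line, and lies in $[-C,C]$ on the other two.
By the Phragm\'en-Lindel\"of principle, this rate is a convex function of $\re\zeta$.
The middle line gives a contradiction when $d(k)$ is large.
\end{proof}

\section{The case of one variable} \label{sec:one}

For $N=1$, the function $P$ is the factor by which Ruijsenaars \cite{Rui} makes his basis functions entire.
Thus, for irrational $a_-/a_+$, Theorem \ref{thm:main} gives every member of his basis whose two eigenvalues are large.
We compute the first term of the quantization condition. Put
\[
\Theta(h;p)=\sum_{v\in E_8}p^{v^2/2}e^{2\pi i\ip{v}{h}},
\]
where $E_8$ is the set of $v\in\Z^8\cup(\Z+\frac12)^8$ with even coordinate sum.

\begin{prop}
For $N=1$ we have
\[
w_1^+=-\frac{q\,\Theta(h;p)}{2\pi a_+\theta(q;p)(p;p)_\infty^{10}} .
\]
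\end{prop}
\begin{proof}
By (R), the function $\ell_1=\varphi_1$ has its poles at $2z=\sigma+n+m\tau$, with the residues of $\kappa^mV_{e_1}(z-\sigma)$.
For $n,m\in\{0,1\}$ these residues are $q\,\Theta_{n,m}/(4\pi i\,\theta(q)(p;p)_\infty^2)$, where
\[
\Theta_{n,0}=\prod_{l=1}^8\theta\big((-1)^np^{1/2}e^{2\pi ih_l}\big),\qquad
\Theta_{n,1}=p\prod_{l=1}^8e^{-\pi ih_l}\theta\big((-1)^ne^{2\pi ih_l}\big).
\]
Jacobi's triple product identity gives $\sum_{n,m}\Theta_{n,m}=2\Theta(h;p)/(p;p)_\infty^8$.
Integrating $\ell_1$ around a period parallelogram shows that $\tau w_1^+$ is the sum of the residues.
\end{proof}

Together with its modular dual, this gives Eq.(\ref{eq:N1}).
Both displayed terms have a pole at $p=q$, and the two poles cancel.
Both are invariant under the Weyl group of $E_8$, in agreement with the spectral symmetry found in \cite{Rui}.

\section{Discussion} \label{sec:disc}

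We have obtained the joint eigenfunctions and eigenvalues of the Ruijsenaars-van Diejen system for all partitions with large gaps.
Theorem \ref{thm:main} does not cover partitions with a small gap, so it does not give a complete basis.
When only some gaps are large, we expect similar sums over cosets of a parabolic subgroup of $W$.
Necessity of the quantization condition for rational $a_-/a_+$ is also left open.

In view of \cite{NS,CHKSW}, the vectors $w^\pm$ should be gradients of a free energy of the E-string theory of rank $N$.
We have not proved this identification, and our definition of $w^\pm$ does not use it.

Finally, it would be interesting to follow Eq.(\ref{eq:Q}) through the degenerations in \cite{Tak}, down to the $q$-Heun equation and its version in $N$ variables.

\begin{thebibliography}{99}
\bibitem{AN} F.~Atai and M.~Noumi, Eigenfunctions of the van Diejen model generated by gauge and integral transformations, arXiv:2203.00498.
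\bibitem{Cha02} O.~Chalykh, Macdonald polynomials and algebraic integrability, {\it Adv. Math.} {\bf 166} (2002), 193--259.
\bibitem{Cha07} O.~Chalykh, Bethe Ansatz for the Ruijsenaars model of $BC_1$-type, {\it SIGMA} {\bf 3} (2007), paper 028.
\bibitem{CHKSW} J.~Chen, B.~Haghighat, H.-C.~Kim, M.~Sperling and X.~Wang, E-string quantum curve, {\it Nuclear Phys. B} {\bf 973} (2021), 115602.
\bibitem{HMO} Y.~Hatsuda, S.~Moriyama and K.~Okuyama, Instanton effects in ABJM theory from Fermi gas approach, {\it JHEP} {\bf 01} (2013), 158.
\bibitem{HSZ} Y.~Hatsuda, A.~Sciarappa and S.~Zakany, Exact quantization conditions for the elliptic Ruijsenaars-Schneider model, arXiv:1809.10294.
\bibitem{Hor} L.~H\"ormander, An Introduction to Complex Analysis in Several Variables, 3rd ed., North-Holland, 1990.
\bibitem{KH} Y.~Komori and K.~Hikami, Quantum integrability of the generalized elliptic Ruijsenaars models, {\it J. Phys. A} {\bf 30} (1997), 4341--4364.
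\bibitem{LNS} E.~Langmann, M.~Noumi and J.~Shiraishi, Construction of eigenfunctions for the elliptic Ruijsenaars difference operators, arXiv:2012.05664.
\bibitem{NS} N.~Nekrasov and S.~Shatashvili, Quantization of integrable systems and four dimensional gauge theories, arXiv:0908.4052.
\bibitem{NRY} M.~Noumi, S.~Ruijsenaars and Y.~Yamada, The elliptic Painlev\'e Lax equation vs. van Diejen's 8-coupling elliptic Hamiltonian, {\it SIGMA} {\bf 16} (2020), paper 063.
\bibitem{Rai} E.~M.~Rains, Elliptic double affine Hecke algebras, {\it SIGMA} {\bf 16} (2020), paper 111.
\bibitem{Rui} S.~N.~M.~Ruijsenaars, Hilbert-Schmidt operators vs. integrable systems of elliptic Calogero-Moser type IV. The relativistic Heun (van Diejen) case, {\it SIGMA} {\bf 11} (2015), paper 004.
\bibitem{Sta} R.~P.~Stanley, Combinatorics and Commutative Algebra, 2nd ed., Birkh\"auser, 1996, Chapters II and III.
\bibitem{Sto} J.~V.~Stokman, The $c$-function expansion of a basic hypergeometric function associated to root systems, arXiv:1109.0613.
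\bibitem{Tak} K.~Takemura, Degenerations of Ruijsenaars-van Diejen operator and $q$-Painlev\'e equations, {\it J. Integrable Syst.} {\bf 2} (2017), xyx008.
\bibitem{vD94} J.~F.~van Diejen, Integrability of difference Calogero-Moser systems, {\it J. Math. Phys.} {\bf 35} (1994), 2983--3004.
\bibitem{vD05} J.~F.~van Diejen, Asymptotics of multivariate orthogonal polynomials with hyperoctahedral symmetry, arXiv:math/0412532.
\bibitem{vDG} J.~F.~van Diejen and T.~G\"orbe, Eigenfunctions of a discrete elliptic integrable particle model with hyperoctahedral symmetry, arXiv:2108.00499.
\bibitem{WZH} X.~Wang, G.~Zhang and M.-x.~Huang, New exact quantization condition for toric Calabi-Yau geometries, {\it Phys. Rev. Lett.} {\bf 115} (2015), 121601.
\end{thebibliography}
\end{document}
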